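\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[title]{appendix}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\xp}{X^{+}}
\newcommand{\xm}{X^{-}}
\newcommand{\hE}{\hat{E}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{\textbf{Generalized Bethe vectors and Jordan form\\ for deformed Gaudin model}}
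\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gaudin model whose r-matrix is the $sl_2$-invariant one plus a Jordanian term linear in the spectral parameters is studied. Its integrals of motion are not diagonalizable, and the construction of its generalized Bethe vectors was left open by Cirilo Ant\'onio, Manojlovi\'c and Stolin. This problem is solved here for arbitrary spins and arbitrary distinct inhomogeneities. The variables are separated, and a basis of the space of states is obtained by expanding a product of local solutions of the Baxter equation in nilpotent parameters. When the spectrum of the invariant model is simple, in particular for real inhomogeneities, a multiplet of dimension $d$ becomes one Jordan chain of length $d$ if the total spin is an integer, and two chains of length $d/2$ otherwise. The algebra of integrals of motion is described by generators and relations.
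\end{abstract}

\section{Introduction}

Gaudin models \cite{Gaudin} are systems of $N$ spins whose commuting Hamiltonians
\begin{equation}
H^{(a)}=\sum_{b\neq a}r_{ab}(z_a,z_b)
\end{equation}
are built from a unitary solution of the classical Yang-Baxter equation. For the $sl_2$-invariant solution the spectral problem is well understood. The variables were separated by Sklyanin \cite{Sklyanin}, and the Bethe vectors are complete for generic $z_a$ \cite{SV}. For all distinct $z_a$, the algebra of integrals of motion was identified by Mukhin, Tarasov and Varchenko with the algebra of functions on a scheme of differential operators with polynomial kernel \cite{MTV}.

The classification of rational r-matrices \cite{BD,Stolin} provides two deformations of the invariant solution. One adds a constant Jordanian term, and its Gaudin model was treated in \cite{CAM}. The other is
\begin{equation}\label{r}
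r_\xi(\la,\mu)=\frac{h\otimes h+2(\xp\otimes\xm+\xm\otimes\xp)}{\la-\mu}+\xi\left(\mu\,h\otimes\xp-\la\,\xp\otimes h\right).
\end{equation}
Creation operators for the model based on \eqref{r} were proposed in \cite{KMSS}. Cirilo Ant\'onio, Manojlovi\'c and Stolin \cite{CMS} proved that these operators give eigenvectors, with the eigenvalues and Bethe equations of the invariant model. Each solution of the Bethe equations then yields a single vector, where the invariant model has a whole multiplet. In the conclusions of \cite{CMS}, finding explicitly the generalized Bethe vectors that bring the generating function $t(\la)$ to Jordan form is stated as an open problem. We know of no later solution.

Jordan blocks have since been studied in several other integrable models. Generalized eigenvectors have been obtained as limits from a diagonalizable regime \cite{GN,NW}, and Jordan chains of triangular deformations of the XXX chain were examined in \cite{N3,BG}. The closest work is that of Nieto Garc\'ia \cite{N26}, who treats the XXX chain with a Jordan-block twist by separation of variables and inhomogeneous TQ equations. These works concern other models, and their results do not apply to \eqref{r}.

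The problem of \cite{CMS} is solved below for all spins and all distinct $z_a$. Theorem \ref{thm} gives an explicit basis of every generalized eigenspace, and a presentation of the algebra of integrals of motion. Corollary \ref{cor:chains} gives the Jordan chains and the Jordan form of $t(\la)$. The answer depends on the parity of the sum of the highest weights. If this sum is odd, the Bethe vectors with the usual number of roots miss at least half of the true eigenvectors, and the others are supplied by Bethe vectors with more roots (corollary \ref{cor:eig}).

Several tools are borrowed. The separated variables are the zeros of a creation operator, as in \cite{Sklyanin}. The use of one extra separated variable, conjugate to a dynamical parameter, is modelled on the Gaudin-Calogero systems \cite{EFR}. Eigenvectors with coefficients in a non-reduced algebra were used for the invariant model in \cite{MTV}, and lemma \ref{lem:XXX} is essentially a result of that paper. The main new step is lemma \ref{lem:T}, which connects the deformed model with the separated problem. It is suggested by the expansion of the creation operators in powers of $\xi$ found in \cite{CMS}. For even total weight this connection degenerates, and the missing states are recovered by adding a site whose weight tends to zero.

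The paper proceeds as follows. The variables are separated in section 2. The generalized Bethe vectors and the Jordan form are obtained in section 3, which ends with examples. A summary is given in the conclusions, and three auxiliary lemmas are proved in the appendix.

\section{Separation of variables for deformed Gaudin model}

Throughout, $\xi\neq0$, the points $z_1,\dots,z_N\in\bbC$ are distinct, the highest weights $\ell_a$ are nonnegative integers, and $\ell=\sum_a\ell_a$. The space of states is realized as
\[
\cH=\bbC[x_1,\dots,x_N]/(x_1^{\ell_1+1},\dots,x_N^{\ell_N+1}),
\]
\[
\xm_a=x_a,\qquad h_a=\ell_a-2x_a\partial_a,\qquad \xp_a=\ell_a\partial_a-x_a\partial_a^2 .
\]
The degree in $x$ is called the level, and $\cH_{\le k}$ is the span of the levels up to $k$. The highest spin vector is $\Omega_+=1$, and $\omega\in\cH^*$ is the functional taking the constant term. Put
\[
E=\sum_a\xp_a,\qquad F=\sum_a\xm_a,\qquad H=\sum_ah_a,\qquad \hE=\sum_az_a\xp_a,
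\]
\[
\rho(\la)=\sum_a\frac{\ell_a}{\la-z_a},\qquad f(\la)=\sum_a\frac{x_a}{\la-z_a},\qquad \theta(\la)=\sum_a\frac{x_a\partial_a}{\la-z_a}.
\]
A subscript $0$ after the argument of an operator means $\xi=0$. With $h(\la)_0=\rho(\la)-2\theta(\la)$, the entries of the L-operator are
\begin{equation}
h(\la)=h(\la)_0+\xi\hE,\qquad \xm(\la)=f(\la)-\frac\xi2\la H,\qquad \xp(\la)=\sum_a\frac{\xp_a}{\la-z_a}.
\end{equation}

The following facts are taken from \cite[section 2]{CMS}. The operators
\begin{align}
t(\la)&=h(\la)^2+2\xp(\la)\xm(\la)+2\xm(\la)\xp(\la)\label{tsym}\\
&=t(\la)_0+2\xi\left(h(\la)_0\hE+E-\la H\xp(\la)\right)+\xi^2\hE^2\label{tdec}
\end{align}
commute for different $\la$. With $\Lambda_0=\rho^2-2\rho'$ one has
\begin{equation}\label{t0}
t(\la)_0=\Lambda_0+4\left(\theta^2+\theta'-\rho\,\theta+f(\la)\xp(\la)\right),
\end{equation}
and the pole expansion of $t(\la)$ can be written as
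\begin{equation}\label{Sigma}
t(\la)=\Lambda_0(\la)+4\Sigma(\la),\qquad \Sigma(\la)=C+\sum_a\frac{C_a}{\la-z_a},\qquad \sum_aC_a=0,
\end{equation}
where
\begin{equation}\label{C}
C=\frac\xi2(1-H)E+\frac{\xi^2}4\hE^2,\qquad H^{(a)}=2C_a+\sum_{b\ne a}\frac{\ell_a\ell_b}{z_a-z_b}.
\end{equation}
Let $\cB$ be the algebra generated by $C,C_1,\dots,C_N$. The terms of \eqref{tdec} containing $\xi$ lower the level. Hence $\cH_{\le k}$ is invariant, and $t(\la)$ acts on $\cH_{\le k}/\cH_{\le k-1}$ as $t(\la)_0$.

Since $C$ is nilpotent, it is useful to allow eigenvalues in a ring. Let
\[
\cP=\bbC[c,c_1,\dots,c_N],\qquad \sigma(\la)=c+\sum_a\frac{c_a}{\la-z_a},\qquad \gamma=\sum_ac_a .
\]
The spaces $\cH$ and $\cH^*$ are $\cP$-modules through $c\mapsto C$, $c_a\mapsto C_a$. For a $\cP$-module $\cM$, an \emph{$\cM$-valued eigenvector} is an element $\Psi\in\cH\otimes\cM$ such that
\begin{equation}\label{eig}
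\Sigma(\la)\Psi=\sigma(\la)\Psi ,
\end{equation}
where $\Sigma$ acts on $\cH$ and $\sigma$ acts on $\cM$. This is the same as a module homomorphism $\cH^*\to\cM$. The eigenvectors will be built from local solutions of the Baxter equation
\begin{equation}\label{Baxter}
q''(\la)-\rho(\la)q'(\la)=\sigma(\la)q(\la).
\end{equation}

\begin{definition}\label{def}
Let $\rho_{a,j}$ and $\sigma_{a,j}$ be the coefficients of $(\la-z_a)^j$ in the Laurent series of $\rho$ and $\sigma$ at $z_a$. Put $q_{a,0}=1$ and, for $0\le k<\ell_a$,
\begin{equation}\label{rec}
(k+1)(k-\ell_a)q_{a,k+1}=c_aq_{a,k}+\sum_{j=0}^{k-1}\left(\sigma_{a,j}q_{a,k-1-j}+(k-j)\rho_{a,j}q_{a,k-j}\right).
\end{equation}
Define $q_a(\la)=\sum_{k=0}^{\ell_a}q_{a,k}(\la-z_a)^k$, and let $O_a\in\cP$ be the right hand side of \eqref{rec} for $k=\ell_a$.
\end{definition}

The relation \eqref{rec} is the coefficient of $(\la-z_a)^{k-1}$ in \eqref{Baxter}. Thus $O_a=0$ is the condition for all solutions to be holomorphic at $z_a$. By induction on $k$,
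\begin{equation}\label{lead}
O_a=(\text{nonzero constant})\,c_a^{\ell_a+1}+(\text{terms of total degree}\le\ell_a\text{ in }c_1,\dots,c_N).
\end{equation}

Although \eqref{r} is not a function of $\la-\mu$, the origin of the spectral parameter can be moved.

\begin{lemma}\label{lem:shift}
Let $U_\zeta=\exp\left(\frac\xi2\zeta\hE-\frac\xi4\zeta^2E\right)$. Then $U_\zeta^{-1}t(\la)U_\zeta$ is obtained from $t(\la)$ by replacing $\la$ with $\la-\zeta$ and each $z_a$ with $z_a-\zeta$.
\end{lemma}

Let $K$ act on the level $k$ as multiplication by the Pochhammer symbol
\begin{equation}
(-\ell/2)_k=(-\ell/2)(-\ell/2+1)\cdots(-\ell/2+k-1).
\end{equation}
It is invertible on $\cH_{\le\ell/2}$, and on all of $\cH$ if $\ell$ is odd. Regard $\zeta$ as a formal variable and define
\begin{align}
\cT&=KU_\zeta^{-1}:\ \cH\longrightarrow\cH[[\zeta]],\\
\tau(\la)&=\tfrac14\left(t(\la)_0-\Lambda_0(\la)\right)-h(\la)_0\,\partial_\zeta+\partial_\zeta^2+\xi(\la-\zeta)\xp(\la).\label{tau}
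\end{align}
For large $\la$ one has $\tau(\la)=\tau_0+\tau_1/\la+O(\la^{-2})$, with
\begin{equation}\label{tau01}
\tau_0=\partial_\zeta^2+\xi E,\qquad \tau_1=-H\partial_\zeta+\xi(\hE-\zeta E).
\end{equation}

\begin{lemma}\label{lem:T}
The relation $\tau(\la)\cT=\cT\Sigma(\la)$ holds. If $\ell$ is odd, then $\cT$ is a bijection from $\cH$ onto the kernel of $\tau_1$.
\end{lemma}

\begin{proof}
Operators preserving the level commute with $K$. If $X$ lowers the level by one, then $XK=-\frac12KHX$. Therefore
\[
4\tau(\la)K=K\left(t(\la)_0-\Lambda_0-4h(\la)_0\partial_\zeta+4\partial_\zeta^2-2\xi(\la-\zeta)H\xp(\la)\right).
\]
Put $Y=\hE-\zeta E$. For $v\in\cH$, the series $g=U_\zeta^{-1}v$ satisfies
\[
\partial_\zeta g=-\tfrac\xi2Yg,\qquad \partial_\zeta^2g=\left(\tfrac{\xi^2}4Y^2+\tfrac\xi2E\right)g .
\]
So the bracket above acts on $g$ as
\[
t(\la)_0-\Lambda_0+2\xi\left(h(\la)_0Y+E-(\la-\zeta)H\xp(\la)\right)+\xi^2Y^2 .
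\]
By \eqref{tdec} and lemma \ref{lem:shift} this is $4U_\zeta^{-1}\Sigma(\la)U_\zeta$, which proves the first claim.

In the same way, $\tau_1K=-KH(\partial_\zeta+\frac\xi2Y)$. For odd $\ell$ both $K$ and $H$ are invertible, and the solutions of $(\partial_\zeta+\frac\xi2Y)g=0$ are the series $U_\zeta^{-1}v$. This proves the second claim.
\end{proof}

By lemma \ref{lem:shift} it can be assumed that all $z_a\neq0$. The separated variables $y_0,\dots,y_N$ are defined by
\begin{equation}\label{b}
b(\la)=\xi(\la-\zeta)+f(\la)=\xi\,\frac{\prod_{j=0}^N(\la-y_j)}{P(\la)},\qquad P(\la)=\prod_{a=1}^N(\la-z_a).
\end{equation}
They are power series in $x$ and $\zeta$, with $y_0=\zeta$ and $y_a=z_a$ at $x=0$. For $i=0,1$, let $u_i(\la)\in\cP[[\la]]$ be the solution of \eqref{Baxter} with $u_i(0)=1$ and $u_i'(0)=i$.

For even $\ell$ an \emph{extended chain} will also be needed. It has one more site $z_0=0$, which carries the Verma module of polynomials in $x_0$ with a formal highest weight $\ell_0=\ep$. Put $\cO=\bbC[[\ep]]$ and $\bbK=\bbC((\ep))$. The space of states is $\cV=\cH\otimes\cO[x_0]$. The formulae \eqref{tsym}--\eqref{C}, lemma \ref{lem:shift} and the first claim of lemma \ref{lem:T} remain valid for it, with $\ell$ replaced by $\ell+\ep$. In view of \eqref{Sigma} we set $c_0=-\gamma$, so that the Baxter equation of the extended chain has coefficients
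\begin{equation}
\rho^\ep(\la)=\rho(\la)+\frac\ep\la,\qquad \sigma^\ep(\la)=\sigma(\la)-\frac\gamma\la .
\end{equation}
The corresponding objects are denoted by $K^\ep$, $q_a^\ep$ and $O_a^\ep$, and \eqref{lead} still holds. At $z_0$ the recurrence \eqref{rec} can be solved over $\bbK$ for all $k$, and it defines a power series $q_0^\ep(\la)$. The function $b(\la)$ of the extended chain has two zeros $y_0,y_0'$ near the origin.

\begin{lemma}\label{lem:sep}
Let $\cM$ be a $\cP$-module.

$\mathrm{i)}$ A series $\Phi\in(\cH\otimes\cM)[[\zeta]]$ satisfies $\tau(\la)\Phi=\sigma(\la)\Phi$ if and only if
\begin{equation}\label{prod}
\Phi=\prod_{a=1}^Nq_a(y_a)\,\bigl(u_0(y_0)w_0+u_1(y_0)w_1\bigr),
\end{equation}
with $w_0,w_1\in\cM$ annihilated by $O_1,\dots,O_N$.

$\mathrm{ii)}$ For the extended chain over $\bbK$, every solution has the form
\begin{equation}\label{prodext}
\Phi=q^\ep_0(y_0)\,q^\ep_0(y_0')\prod_{a=1}^Nq^\ep_a(y_a)\,w,
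\end{equation}
where $w$ is the constant term of $\Phi$ and is annihilated by $O^\ep_1,\dots,O^\ep_N$.
\end{lemma}

\begin{proof}
i) The relation \eqref{b} gives
\[
\zeta=\sum_jy_j-\sum_az_a,\qquad x_a=\frac{\xi}{P'(z_a)}\prod_j(z_a-y_j).
\]
Thus $y_0,y_1-z_1,\dots,y_N-z_N$ are formal coordinates, and $x_a$ is $y_a-z_a$ times a unit. In these coordinates $\cH[[\zeta]]$ is the ring of power series modulo the $(y_a-z_a)^{\ell_a+1}$.

Put $\delta(\la)=\partial_\zeta+\theta(\la)$. The chain rule gives $\partial_{y_j}=\delta(y_j)$ and $\partial_{y_j}^2=(\delta^2+\delta')(y_j)$, where $y_j$ is substituted for $\la$ to the left of all derivatives. By \eqref{t0} and \eqref{tau},
\[
\tau(\la)=\delta^2+\delta'-\rho\,\delta+b(\la)\xp(\la).
\]
Since $b(y_j)=0$, it follows that $\tau(y_j)=\partial_{y_j}^2-\rho(y_j)\partial_{y_j}$.

The expression $P(\la)(\tau(\la)-\sigma(\la))\Phi$ is a polynomial in $\la$ of degree at most $N$. The differences $y_i-y_j$ are units, so it vanishes if and only if it vanishes at $y_0,\dots,y_N$. The equation for $\Phi$ is therefore equivalent to
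\begin{equation}\label{sepeq}
P(y_j)\left(\partial_{y_j}^2-\rho(y_j)\partial_{y_j}-\sigma(y_j)\right)\Phi=0,\qquad j=0,\dots,N.
\end{equation}
For $j=0$ this is the Baxter equation at a regular point. For $j=a\geq1$ it is taken modulo $(y_a-z_a)^{\ell_a+1}$, so it consists of the relations \eqref{rec} for $0\le k\le\ell_a$. Those with $k<\ell_a$ say that $\Phi=q_a(y_a)\,\Phi|_{y_a=z_a}$, and the last one says that $O_a\Phi|_{y_a=z_a}=0$. This gives \eqref{prod}.

ii) Now the series in $x_0,\dots,x_N,\zeta$ are the series in $y_0,y_0',y_a-z_a$ that are symmetric in $y_0,y_0'$. The same substitution gives \eqref{sepeq} in all $N+2$ variables, with $\la P(\la)$, $\rho^\ep$, $\sigma^\ep$ in place of $P$, $\rho$, $\sigma$. In $y_0$ and in $y_0'$ the recurrence \eqref{rec} determines all coefficients from the constant one, because $k-\ep$ is invertible in $\bbK$. This gives \eqref{prodext}.
\end{proof}

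Products of this kind can be written directly in terms of the creation operators $f(\la)$ of the invariant model. Let $z_0=0$, and let $g_j$ be power series at $z_j$ with $g_j(z_j)=1$. Then
\begin{equation}\label{closed}
\prod_{j=0}^Ng_j(y_j)\Big|_{\zeta=0}=\exp\left(\sum_{k\geq1}\frac{(-1)^k}{k\,\xi^k}\sum_{j=0}^N\operatorname*{Res}_{\la=z_j}\frac{g_j'(\la)}{g_j(\la)}\,\frac{f(\la)^k}{\la^k}\right)\Omega_+ .
\end{equation}
Only the terms $k\le\ell$ contribute. To prove \eqref{closed}, truncate the $g_j$ and take $x$ small. Inside a small circle around $z_j$ the function $1+f(\la)/(\xi\la)$ has one zero $y_j$ and one pole $z_j$. It remains to integrate $\log g_j\;d\log(1+f/(\xi\la))$ by parts over this circle.

The Bethe vectors of \cite{CMS} are
\[
\Psi_k(\bmu)=\xm(\mu_1)\left(\xm(\mu_2)+\xi\mu_2\right)\cdots\left(\xm(\mu_k)+(k-1)\xi\mu_k\right)\Omega_+ .
\]
Put $Q(\la)=\prod_i(\la-\mu_i)$. The expansion in powers of $\xi$ at the end of \cite[section 2]{CMS} is equivalent to the first equality in
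\begin{equation}\label{old}
K\Psi_k(\bmu)=(-\ell/2)_k\prod_{i=1}^k\left(f(\mu_i)+\xi\mu_i\right)\Omega_+
=(-\xi)^k(-\ell/2)_k\;Q(y_0)\prod_{a=1}^N\frac{Q(y_a)}{Q(z_a)}\Big|_{\zeta=0},
\end{equation}
and the second follows from \eqref{b}. If $Q$ solves \eqref{Baxter} and $Q(z_a)\neq0$ for all $a$, then its roots are simple and satisfy the Bethe equations, and $Q(y_a)/Q(z_a)=q_a(y_a)$ in $\cH$.

The properties of the invariant model needed below are collected in the next lemma.

\begin{lemma}\label{lem:XXX}
Let $A^0=\cP/(c,\gamma,O_1,\dots,O_N)$.

$\mathrm{i)}$ The joint eigenvalues $\chi=(\chi_1,\dots,\chi_N)$ of the operators $C_a|_{\xi=0}$ are the points of $A^0$. Each occurs on singular vectors of a single level $M\le\ell/2$, determined by $\sum_az_a\chi_a=M(M-1-\ell)$. Its algebraic multiplicity $m$ on the singular vectors is the dimension of the local ring of $A^0$ at $\chi$.

$\mathrm{ii)}$ For $c=0$, $c_a=\chi_a$, the equation \eqref{Baxter} has a basis of polynomial solutions, of degrees $M$ and $\ell+1-M$.

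$\mathrm{iii)}$ If the $z_a$ are real, or generic complex, then $m=1$ for every $\chi$.
\end{lemma}

Let $Q_\chi$ be the monic solution of degree $M$, and let $d=\ell-2M+1$ be the dimension of the corresponding multiplet. Let $\cH_\chi$ be the generalized eigenspace of the deformed model for $c=0$, $c_a=\chi_a$. Since the deformation lowers the level, $\cH=\bigoplus_\chi\cH_\chi$. For the same reason, the filtration of $\cH_\chi$ by level has a quotient of dimension $m$ at each of the levels $M,\dots,\ell-M$, and no others. In particular $\dim\cH_\chi=md$.

From now on the origin is chosen so that
\begin{equation}\label{origin}
z_a\neq0\quad\text{for all }a,\qquad Q_\chi(0)\neq0\quad\text{for all }\chi .
\end{equation}
This holds after shifting the $z_a$ by any number $\zeta$ outside a finite set. The vectors of the original model are recovered by applying $U_\zeta$.

\begin{lemma}\label{lem:eig}
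Let $\mathcal G=\cH_\chi$ if $\ell$ is even, and $\mathcal G=\cH_\chi\cap\cH_{\le\ell/2}$ if $\ell$ is odd. Every joint eigenvector $v\in\mathcal G$ lies in $\cH_{\le M}$, and $\cT v$ is a nonzero multiple of $Q_\chi(y_0)\prod_aq_a(y_a)$. The functional $\omega$ generates the $\cB$-module $\mathcal G^*$.
\end{lemma}

\begin{proof}
Let $v_k$ be the component of $v$ of highest level. It is an eigenvector of the invariant model. By \eqref{C}, the equation $Cv=0$ gives $(2k-1-\ell)Ev_k=0$. Under the hypotheses $2k-1\neq\ell$, so $v_k$ is singular and $k=M$. Hence $\Phi=\cT v\neq0$. By lemmas \ref{lem:T} and \ref{lem:sep}, $\Phi=u(y_0)\prod_aq_a(y_a)$ for a nonzero solution $u$ of \eqref{Baxter}.

Let $\Phi_k$ be the component of $\Phi$ of level $k$, so that $\Phi_0=u(\zeta)$. The form of $U_\zeta$ shows that $\deg_\zeta\Phi_k\le2(M-k)\le\ell-2k$. Eliminating $E$ from the equations $\tau_0\Phi=\tau_1\Phi=0$ gives
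\[
\left((\ell-2k)\partial_\zeta-\zeta\partial_\zeta^2\right)\Phi_k=\xi\hE\,\Phi_{k+1}.
\]
The operator on the left sends $\zeta^j$ to $j(\ell-2k+1-j)\zeta^{j-1}$, which is nonzero for $1\le j\le\ell-2k$. Starting from the constant $\Phi_M$, it follows that $\deg_\zeta\Phi_k\le M-k$. Thus $\deg u\le M$, and $u$ is a multiple of $Q_\chi$.

Finally, $\omega(v)=u(0)\neq0$ by \eqref{origin}. The annihilator of $\cB\omega$ in $\mathcal G$ is therefore an invariant subspace containing no eigenvector, so it is zero.
\end{proof}

\section{Jordan form and generalized Bethe vectors of the model}

Fix an eigenvalue $\chi$, with $M$, $d$ and $m$ as above. Put
\[
\nu=\begin{cases}1,&\ell\text{ even},\\2,&\ell\text{ odd},\end{cases}\qquad n=\frac d\nu ,
\]
and define two local algebras
\begin{align}
A_\chi&=\bbC[[c,\,c_1-\chi_1,\dots,c_N-\chi_N]]\big/(c^n,\gamma,O_1,\dots,O_N),\label{A}\\
R&=\bbC[[\ep,\,c,\,c_1-\chi_1,\dots,c_N-\chi_N]]\big/(O_1^\ep,\dots,O_N^\ep).\label{R}
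\end{align}
The equations defining them take the place of the Bethe equations.

\begin{lemma}\label{lem:R}
The algebra $R$ is a free $\bbC[[\ep,c]]$-module of rank $m$. In particular, if $m=1$, the equations $O_a^\ep=0$ have a unique power series solution $c_a=c_a(c,\ep)$ with $c_a(0,0)=\chi_a$.
\end{lemma}

For $m=1$ the Jacobian matrix $(\partial O_a^\ep/\partial c_b)$ is thus invertible at $\chi$, and the series $c_a(c,\ep)$ are found order by order from linear equations. The main result can now be stated.

\begin{theorem}\label{thm}
Let the highest weights $\ell_a$ and the distinct points $z_a$ be arbitrary, with the origin chosen as in \eqref{origin}.

$\mathrm{i)}$ The algebra $A_\chi$ is free of rank $m$ over $\bbC[c]/(c^n)$, and $\cH_\chi^*\cong A_\chi^{\oplus\nu}$ as $\cP$-modules. In particular, the restriction of $\cB$ to $\cH_\chi$ is isomorphic to $A_\chi$.

$\mathrm{ii)}$ If $\ell$ is odd, define two elements of $\cH\otimes A_\chi$ by
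\begin{equation}\label{Psiodd}
\Psi_{\chi,i}=K^{-1}\,u_i(y_0)\prod_{a=1}^Nq_a(y_a)\Big|_{\zeta=0},\qquad i=0,1 .
\end{equation}
If $\ell$ is even, then $R/(\ep,c^d)=A_\chi$, and the expression
\begin{equation}\label{Psieven}
(K^\ep)^{-1}\,q_0^\ep(y_0)\prod_{a=1}^Nq_a^\ep(y_a)\Big|_{\zeta=0}\ \in\ \cH\otimes\bigl(R/(c^d)\bigr)[\ep^{-1}]
\end{equation}
has no pole at $\ep=0$. Let $\Psi_{\chi,0}\in\cH\otimes A_\chi$ be its value there. In both formulae the $y_j$ are given by \eqref{b}.

Then
\begin{equation}\label{main}
t(\la)\Psi_{\chi,i}=\bigl(\Lambda_0(\la)+4\sigma(\la)\bigr)\Psi_{\chi,i},\qquad 0\le i<\nu,
\end{equation}
and the components of these $\nu$ vectors along any basis of $A_\chi$ form a basis of $\cH_\chi$.
\end{theorem}

\begin{proof}
\emph{Odd $\ell$.} Let $A=\cP/(\gamma,O_1,\dots,O_N)$, and let $\cM$ be a $\cP$-module annihilated by $\gamma$. Every solution of $\tau(\la)\Phi=\sigma(\la)\Phi$ then satisfies $\tau_1\Phi=0$. By lemma \ref{lem:T}, the map $\cT$ is a bijection from the $\cM$-valued eigenvectors onto these solutions, with inverse $\Phi\mapsto K^{-1}\Phi|_{\zeta=0}$. Lemma \ref{lem:sep} now gives a bijection, natural in $\cM$,
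\[
\Hom_\cP(\cH^*,\cM)\cong\Hom_\cP(A^{\oplus2},\cM).
\]
Both $\cH^*$ and $A^{\oplus2}$ are annihilated by $\gamma$, so they are isomorphic. The isomorphism is the pairing with the two vectors \eqref{Psiodd}, taken with coefficients in $A$.

Let $A'$ be the local factor of $A$ at $\chi$. Then $\cH_\chi^*\cong A'^{\oplus2}$, so $\dim A'=mn$. The subspace $\mathcal G$ of lemma \ref{lem:eig} occupies the $n$ levels $M,\dots,(\ell-1)/2$, so it also has dimension $mn$. Its dual is a cyclic $A'$-module, and therefore $\mathcal G^*\cong A'$. Since $C$ lowers the level, $C^n=0$ on $\mathcal G$. Hence $c^n=0$ in $A'$, that is, $A'=A_\chi$.

By lemma \ref{lem:XXX}, $\dim A_\chi/(c)=m$. So $A_\chi$ is generated by $m$ elements over $\bbC[c]/(c^n)$, and it is free because its dimension is $mn$. This proves all the claims for odd $\ell$.

\emph{Even $\ell$.} Here $n=d$. Write $\bar R=R/(c^d)$. By lemma \ref{lem:R} it is a free $\cO$-module of rank $md$.

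The first step is to deform $\cH_\chi$ inside the extended chain. The submodule $\cV_{\le\ell-M}$ is free of finite rank over $\cO$. By Hensel's lemma it is a direct sum of invariant submodules, indexed by the joint eigenvalues modulo $\ep$. Let $\cW$ be the summand for $c=0$, $c_a=\chi_a$ $(a=1,\dots,N)$. Setting $\ep=0$ and $x_0=0$ replaces the extra site by the trivial representation. This gives a surjective module homomorphism
\begin{equation}\label{surj}
\cW/\ep\cW\longrightarrow\cH_\chi ,
\end{equation}
so the rank of $\cW$ is at least $md$.

On the graded piece of level $k$ of $\cV/\ep\cV$, the operator $\sum_az_aC_a$ acts as
\[
\tfrac14\left(H^2+2H+4FE-\ell(\ell+2)\right).
\]
Up to normalization this is the global Casimir, and its eigenvalues are among the numbers $j(j-1-\ell)$ with $0\le j\le k$. For $k<M$ none of them equals $M(M-1-\ell)$. Hence $\cW\cap\cV_{\le M-1}=0$. Since $C$ lowers the level, $C^d=0$ on $\cW$.

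The second step is to separate the variables. Let $\cW^\vee=\Hom_\cO(\cW,\cO)$. The inclusion of $\cW$ in $\cV$ is a $\cW^\vee$-valued eigenvector $\iota\in\cV\otimes_\cO\cW^\vee$, and its constant term is $\omega\in\cW^\vee$. Apply lemmas \ref{lem:T} and \ref{lem:sep} ii) over $\bbK$, where $K^\ep$ is invertible, and set $\zeta=0$. The result is
\begin{equation}\label{iota}
\iota=(K^\ep)^{-1}q_0^\ep(y_0)\,q_0^\ep(y_0')\prod_{a=1}^Nq_a^\ep(y_a)\Big|_{\zeta=0}\;\omega,\qquad O_a^\ep\,\omega=0 .
\end{equation}
The coefficients of $\iota$ span $\cW^\vee$, so $\omega$ generates $\cW^\vee\otimes\bbK$ over $\cP\otimes\bbK$. Therefore all the $O_a^\ep$ annihilate $\cW^\vee$, which is thus an $\bar R$-module. The map
\begin{equation}\label{Rw}
\bar R\longrightarrow\cW^\vee,\qquad r\longmapsto r\omega,
\end{equation}
becomes surjective after $\ep$ is inverted. So the rank of $\cW$ is at most $md$, and \eqref{surj} is an isomorphism.

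The third step removes the pole. We now have $\cW^\vee/\ep\cW^\vee=\cH_\chi^*$, and $\omega$ generates this module by lemma \ref{lem:eig}. By Nakayama's lemma the map \eqref{Rw} is surjective. Both sides are free of rank $md$ over $\cO$, so it is an isomorphism. The coefficients of $\iota$ lie in $\cW^\vee$. Hence the coefficients of the expression multiplying $\omega$ in \eqref{iota} lie in $\bar R$, and not merely in $\bar R[\ep^{-1}]$.

At $x_0=0$ one of the two zeros near the origin is $y_0'=0$, the remaining zeros are those of \eqref{b}, and $q_0^\ep(0)=1$. The expression then reduces to \eqref{Psieven}, which therefore has no pole. Its value at $\ep=0$ is the inclusion of $\cH_\chi$ in $\cH$, written as an element of
\[
\cH\otimes\cH_\chi^*\cong\cH\otimes R/(\ep,c^d).
\]
This gives \eqref{main} and the statement on the basis. Finally, $\gamma$ annihilates $\cH_\chi^*$, so it vanishes in $R/(\ep,c^d)$. Since $O_a^\ep=O_a$ when $\ep=\gamma=0$, this ring is $A_\chi$. It is free of rank $m$ over $\bbC[c]/(c^d)$ by lemma \ref{lem:R}.
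\end{proof}

The components of the $\Psi_{\chi,i}$ are the generalized Bethe vectors. They are given in closed form by \eqref{rec} and \eqref{closed}. For any $m$, the Jordan form of $t(\la)$ on $\cH_\chi$ is that of multiplication by $\Lambda_0(\la)+4\sigma(\la)$ in $A_\chi$, repeated $\nu$ times. For $m=1$, and so for all real $z_a$, it takes the following form.

\begin{corollary}\label{cor:chains}
Let $m=1$. Substitute $c_a=c_a(c,0)$ in \eqref{Psiodd}, or $c_a=c_a(c,\ep)$ in \eqref{Psieven}, and expand modulo $c^n$:
\[
\Psi_{\chi,i}=\sum_{k=0}^{n-1}c^k\,\Psi^{(k)}_{\chi,i},\qquad
\Lambda_0(\la)+4c+4\sum_a\frac{c_a(c,0)}{\la-z_a}=\sum_{j=0}^{n-1}c^j\Lambda^{(j)}(\la).
\]
The vectors $\Psi^{(k)}_{\chi,i}$ form a basis of $\cH_\chi$ and, with $\Psi^{(-1)}_{\chi,i}=0$,
\begin{equation}\label{chain}
C\,\Psi^{(k)}_{\chi,i}=\Psi^{(k-1)}_{\chi,i},\qquad t(\la)\Psi^{(k)}_{\chi,i}=\sum_{j=0}^k\Lambda^{(j)}(\la)\,\Psi^{(k-j)}_{\chi,i}.
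\end{equation}
For all but at most $N$ values of $\la\notin\{z_1,\dots,z_N\}$, the operator $t(\la)$ has on $\cH_\chi$ one Jordan block of size $d$ if $\ell$ is even, and two blocks of size $d/2$ if $\ell$ is odd.

At an exceptional $\la$, let $r$ be the least $j\geq1$ with $\Lambda^{(j)}(\la)\neq0$, or $r=n$ if there is none. Then each of these blocks splits into $r$ blocks, of sizes $\lceil(n-s)/r\rceil$, $s=0,\dots,r-1$.
\end{corollary}

\begin{proof}
Here $A_\chi=\bbC[c]/(c^n)$, and \eqref{chain} is the expansion of \eqref{main} in $c$. On $\cH_\chi$ the operator $t(\la)-\Lambda^{(0)}(\la)$ is $C^r$ times an invertible polynomial in $C$, so it has the Jordan type of $C^r$. If $n>1$, then $P(\la)\Lambda^{(1)}(\la)$ is a polynomial with leading term $4\la^N$. Hence $r=1$ outside its $N$ zeros.
\end{proof}

The same rule gives the Jordan form of $H^{(a)}$, with $r$ the order of vanishing of $c_a(c,0)-\chi_a$ in $c$, or $r=n$ if that order exceeds $n$. The theorem also decides how many eigenvectors the algebraic Bethe Ansatz produces.

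\begin{corollary}\label{cor:eig}
For all distinct $z_a$, the space $\cH$ is a free $\cB$-module of rank $\nu$, and every joint eigenspace has dimension $\nu$.

If $\ell$ is even, the eigenspace is spanned by $K^{-1}Q_\chi(y_0)\prod_aq_a(y_a)|_{\zeta=0}$, with $K$ inverted on $\cH_{\le M}$. When $Q_\chi$ vanishes at none of the $z_a$, this is a nonzero multiple of the Bethe vector $\Psi_M(\bmu)$.

If $\ell$ is odd, the on-shell Bethe vectors with $M$ roots span at most a line in the eigenspace. Those with $\ell+1-M$ roots span all of it.
\end{corollary}

\begin{proof}
All the local generators are skew with respect to the tensor product of the $sl_2$-invariant bilinear forms. By \eqref{tsym}, $t(\la)$ is symmetric, so $\cH\cong\cH^*$ as modules. The first claims now follow from part i) of the theorem. The even case follows from lemma \ref{lem:eig} and \eqref{old}.

In the odd case, \eqref{Psiodd} shows that $u\mapsto K^{-1}u(y_0)\prod_aq_a(y_a)|_{\zeta=0}$ is an isomorphism from the solutions of \eqref{Baxter} at $\chi$ onto the eigenspace. Only one monic solution has degree $M$. At each $z_a$ some solution is nonzero, so the solutions of degree $\ell+1-M$ that vanish at no $z_a$ span the whole solution space. By \eqref{old} their images are multiples of on-shell Bethe vectors.
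\end{proof}

Three examples illustrate the formulae. If all $\ell_a=1$, the equations $O_a=0$ read
\begin{equation}
c_a^2=c+\sum_{b\neq a}\frac{c_b-c_a}{z_a-z_b}.
\end{equation}
These are the quadratic equations known for the invariant model in a magnetic field \cite{FESG}, with the nilpotent $c$ in place of the square of the field.

Next let $N=1$, $z_1=1$ and $X=x_1/\xi$. At $\zeta=0$ one has $y_0(1-y_0)=X$ and $y_1=1-y_0$. For $\ell=2$, the equation $O_1^\ep=0$ gives $c_1=\ep v+O(\ep^2)$, with $v=c/(1-c)$. Then
\[
q_0^\ep(y_0)\,q_1^\ep(y_1)=1+\bigl(v+O(\ep)\bigr)X+\frac\ep2\bigl(c-v+O(\ep)\bigr)X^2 .
\]
The eigenvalues of $K^\ep$ are $1$, $-1-\frac\ep2$ and $\frac\ep2(1+\frac\ep2)$. Modulo $c^3$ the limit is
\[
\Psi_{\chi,0}=1-cX-c^2(X+X^2).
\]
This is a Jordan chain, since \eqref{C} gives $CX=-1$ and $CX^2=X+1$.

For $\ell=3$ one has $A_\chi=\bbC[c]/(c^2)$. With $s=\la-1$, a basis of solutions of \eqref{Baxter} is $q_1=1-cs^2/4$ and $s^4(1+cs^2/12)$. Using these in place of $u_0,u_1$ in \eqref{Psiodd} gives
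\[
1-c\left(\tfrac14+\tfrac13X\right),\qquad 1+\tfrac83X+\tfrac83X^2+c\left(\tfrac1{12}+\tfrac13X+\tfrac23X^2+\tfrac89X^3\right).
\]
These are two Jordan chains, since $CX=-3$, $CX^2=3$ and $CX^3=3X+3X^2$.

\section{Conclusions}

A basis of generalized Bethe vectors has been constructed for the Gaudin model with the r-matrix \eqref{r}, for arbitrary spins and distinct inhomogeneities. This answers the question left open in \cite{CMS}. The basis comes from a product of local solutions of the Baxter equation in which the constant term of $t(\la)$ is kept as a nilpotent parameter. The construction includes the cases in which Bethe roots collide with the inhomogeneities or the invariant model has multiple eigenvalues.

The algebra of integrals of motion is the direct sum of the algebras \eqref{A}. The space of states is free over it, of rank one for integer total spin and of rank two for half-integer total spin. Correlation functions in the new basis, and the rational r-matrices of higher rank \cite{Stolin}, are not treated here.

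\begin{appendices}
\section{Proofs of lemmas}

\noindent\textbf{Proof of the lemma \ref{lem:shift}.}
Put $\beta=\xi\zeta/2$, $\pi=\beta(\la-\zeta/2)$ and $\pi_a=\beta(z_a-\zeta/2)$. Then $U=U_\zeta=\exp\sum_a\pi_a\xp_a$ commutes with the $\xp_a$, and
\[
U^{-1}h_aU=h_a+2\pi_a\xp_a,\qquad U^{-1}\xm_aU=\xm_a-\pi_ah_a-\pi_a^2\xp_a .
\]
Since $\pi-\pi_a=\beta(\la-z_a)$,
\[
U^{-1}\left(h(\la)-2\pi\xp(\la)\right)U=h(\la)_0+\xi(\hE-\zeta E).
\]
The contribution of the site $a$ to $U^{-1}\left(\xm(\la)+\pi h(\la)-\pi^2\xp(\la)\right)U$ is
\[
\frac{\xm_a}{\la-z_a}+\left(\beta-\frac{\xi\la}2\right)h_a+\left(\xi(\pi z_a-\la\pi_a)-\beta^2(\la-z_a)\right)\xp_a .
\]
The coefficient of $\xp_a$ vanishes, so the sum over $a$ is $f(\la)-\frac\xi2(\la-\zeta)H$. These two expressions, together with $\xp(\la)$, are the entries of the L-operator with shifted parameters. The quadratic expression \eqref{tsym} is unchanged by the substitution
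\[
(h,\xp,\xm)\mapsto(h-2\pi\xp,\ \xp,\ \xm+\pi h-\pi^2\xp),
\]
which proves the lemma.\qed

\medskip
\noindent\textbf{Proof of the lemma \ref{lem:XXX}.}
Following \cite{Sklyanin}, add a constant to the entry $f(\la)$ of the invariant L-operator (see also \cite{FFR} for such nilpotent terms). This gives the commuting family
\[
\tilde\tau(\la)=\theta^2+\theta'-\rho\,\theta+(1+f(\la))\xp(\la)=\tfrac14\left(t(\la)_0-\Lambda_0\right)+\xp(\la)=\frac E\la+O(\la^{-2}).
\]
Let $\cM$ be a module annihilated by $c$ and $\gamma$. The proof of lemma \ref{lem:sep} applies with $\delta=\theta$ and $b=1+f$. There are now $N$ zeros $y_a$, one near each $z_a$, and $P(\tilde\tau-\sigma)$ has degree at most $N-1$. So the solutions of $\tilde\tau\Phi=\sigma\Phi$ in $\cH\otimes\cM$ are the products $\prod_aq_a(y_a)w$ with all $O_aw=0$.

Since $\gamma=0$, these solutions lie in $\mathcal S\otimes\cM$, where $\mathcal S=\ker E$ is the space of singular vectors. Thus $\Hom_\cP(\mathcal S^*,\cM)\cong\Hom_\cP(A^0,\cM)$ naturally in $\cM$, where $\cP$ acts on $\mathcal S$ through $\tilde\tau$. It follows that $\mathcal S^*\cong A^0$.

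The term $\xp(\la)$ lowers the level, so it does not change the eigenvalues or their multiplicities on $\mathcal S$. The coefficient of $\la^{-2}$ in $t(\la)_0$ is $H^2+2H+4FE$. Hence $\sum_az_aC_a|_{\xi=0}=M(M-1-\ell)$ on singular vectors of level $M$. These values are distinct for $0\le M\le\ell/2$, and i) follows.

At $\chi$ all solutions of \eqref{Baxter} are entire, because $O_a=0$. Infinity is a regular singular point, so they are polynomials. Their degrees are the roots $M$ and $\ell+1-M$ of the indicial equation $\alpha(\alpha-1-\ell)=M(M-1-\ell)$. This proves ii).

Since $\mathcal S^*$ is cyclic, the generalized eigenspace of $\tilde\tau$ in $\mathcal S$ for $\chi$ contains only one eigenvector, up to a factor. Taking the component of level $M$ maps this space isomorphically onto the generalized eigenspace of the invariant model in $\mathcal S$. For real $z_a$ the operators $C_a|_{\xi=0}$ are Hermitian, hence diagonalizable, and so $m=1$. Simplicity of the joint spectrum is a Zariski open condition on the $z_a$, and iii) follows.\qed

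\medskip
\noindent\textbf{Proof of the lemma \ref{lem:R}.}
By \eqref{lead}, the polynomials $O_a^\ep$ have the pairwise coprime leading monomials $c_a^{\ell_a+1}$, with constant coefficients. Hence
\[
\bbC[[\ep,c]][c_1,\dots,c_N]/(O_1^\ep,\dots,O_N^\ep)
\]
is free over $\bbC[[\ep,c]]$, with basis $\prod_ac_a^{k_a}$, $0\le k_a\le\ell_a$. The algebra $R$ is one of its local factors. So $R$ is free too, and its rank is the dimension of $R_0=R/(\ep,c)$. It suffices to show that $c_0=-\gamma$ vanishes in $R_0$. Then $R_0$ is the local ring of $A^0$ at $\chi$, which has dimension $m$.

Consider the equation
\[
q''-\rho\,q'=\sum_{a=0}^N\frac{c_a}{\la-z_a}\,q
\]
with coefficients in the finite-dimensional algebra $R_0$. It is a linear system with regular singular points, so its formal local solutions converge. All its solutions are holomorphic at $z_1,\dots,z_N$, because $O_a^\ep=0$.

At infinity the indicial equation is $\alpha(\alpha-1-\ell)=\sum_az_ac_a$. Modulo the maximal ideal it has the simple root $M$, which lifts to a root $\alpha\in R_0$. There is a solution $Q=\la^\alpha(1+O(\la^{-1}))$, since the denominators $k(k+\ell+1-2\alpha)$, $k\geq1$, of its recurrence are units. It reduces to $Q_\chi$ modulo the maximal ideal. The origin is the only finite branch point, so continuation around it multiplies $Q$ by $e^{2\pi i\alpha}$.

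Near the origin there is a basis of solutions
\[
v_1=\la+O(\la^2),\qquad v_0=g(\la)+c_0\,v_1\log\la,
\]
with $v_1$ and $g$ holomorphic and $g(0)=1$. Write $Q=p_0v_0+p_1v_1$. The coefficient $p_0$ reduces to $Q_\chi(0)\neq0$, so it is a unit. Continuation around the origin gives
\[
p_0v_0+(p_1+2\pi i\,c_0p_0)v_1=e^{2\pi i\alpha}(p_0v_0+p_1v_1).
\]
The coefficient of $v_0$ gives $e^{2\pi i\alpha}=1$, and that of $v_1$ then gives $c_0=0$.\qed
\end{appendices}

\end{document}
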